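\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hess}{Hess}

\title[Sharp fundamental gaps on complex projective domains]
{Sharp Fundamental Gaps on Complex Projective Domains, Uniformly in the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the sharp bound $\lambda_2-\lambda_1>3\pi^2/D^2$ for every
geodesically convex domain in $\CP^n$ whose first Dirichlet eigenvalue is at
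least $C_0n^2$. The constant $C_0$ is absolute, the diameter $D$ is arbitrary,
and no boundary curvature is required. The threshold is within an absolute
factor of the eigenvalue of the largest convex ball. We also prove
$\lambda_2-\lambda_1\ge(2-\eps)\sqrt{\lambda_1}$ above a threshold of the same
order. With no spectral hypothesis, we prove
$\lambda_2-\lambda_1\ge3\pi^2/D^2$ in every dimension for convex domains
invariant under the Hopf circle about an interior point. Log-concavity is not
used. We couple diffusions in the two nodal domains and build a test function
from a random point between them. A convergent hierarchy of Fisher informations
averages the Hopf curvature term.
\end{abstract}

\maketitle

\section{Introduction}
A convex domain of diameter $D$ in Euclidean space or in a round sphere has
fundamental gap at least $3\pi^2/D^2$. Complex projective space is the natural
next case. The usual proofs begin with log-concavity of the ground state, and
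this is why Lu's log-concavity conjecture for $\CP^n$ \cite{DSW19} matters for
the gap. Hessian estimates in this direction have needed a lower bound on the
boundary curvature \cite{Xia,Cho} or a large symmetry group \cite{Hsu}.

We estimate the gap directly, using only geodesic convexity and a spectral
threshold that is uniform in the dimension.

Let $M=\CP^n$, $n\ge2$, have holomorphic sectional curvature four. A nonempty
open set $\Omega\subset M$ is a \emph{convex domain} if any two of its points are
joined by a unique minimizing geodesic of $M$ and this geodesic lies in $\Omega$.
The boundary need not be smooth. For $V\in C^\infty(\overline\Omega)$, let
$\lambda_k=\lambda_k(\Omega,V)$ be the Dirichlet eigenvalues of $-\Delta+V$. Put
$\gamma=\lambda_2-\lambda_1$ and $\lambda_1^0=\lambda_1(\Omega,0)$.

\begin{theorem}[A dimension-free spectral condition]\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $n\ge2$,
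let $\Omega\subset\CP^n$ be a convex domain of diameter $D$, and let $V$ be convex
with $\osc V\le4n^2$. If $\lambda_1^0\ge C_0n^2$, then
\[
 \lambda_2-\lambda_1>\frac{3\pi^2}{D^2}.
\]
\end{theorem}

The constant $3\pi^2$ is optimal, as small thin domains show. The largest convex
ball has radius $\pi/4$ and first eigenvalue between $n^2$ and $Cn^2$. Among its
convex subdomains, the theorem therefore omits only those whose eigenvalue is
within an absolute factor of the least possible value. In particular there is one
$D_0>0$ such that the inequality holds for all convex domains of diameter at most
$D_0$, in all dimensions (Lemma~\ref{lem:inputs}).

\begin{theorem}[Growth with the first eigenvalue]\label{thm:growth}
For each $\eps>0$ there is $C_\eps$, independent of $n$, such that for $\Omega$
and $V$ as above,
\[
 \lambda_1^0\ge C_\eps n^2\quad\Longrightarrow\quad
 \lambda_2-\lambda_1\ge(2-\eps)\sqrt{\lambda_1^0}.
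\]
\end{theorem}

The coefficient $2$ is the one that F.-Y.~Wang's Hessian estimate \cite{Wang}
gives on the unit sphere. For small diameter, Theorem~\ref{thm:growth} gives
$\gamma\ge cn/D$. Below the spectral threshold we treat domains with one
continuous symmetry.

\begin{theorem}[Circle-invariant domains]\label{thm:circle}
Let $n\ge2$ and $V=0$. Let $\Omega\subset\CP^n$ be a convex domain of diameter $D$
that contains $[1:0]$ and is invariant under $[z_0:z']\mapsto[z_0:e^{it}z']$.
Then $\lambda_2-\lambda_1\ge3\pi^2/D^2$.
\end{theorem}

These results fall short of the inequality for all convex domains. We do not
settle the case $\lambda_1^0<C_0n^2$ without symmetry, we do not compute $C_0$,
and we make no assertion about log-concavity.

Here is the obstruction and the way around it. Run the ground-state diffusions of
the two nodal domains under the mirror coupling, and choose a random point $Z$ on
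the geodesic between them. By convexity $Z$ stays in $\Omega$, so the square root
of its density is a test function for $\lambda_1$. Positive curvature makes $Z$
diffuse faster than Brownian motion, which should improve the estimate. However,
the excess is four times larger along the Hopf direction $Jv$, where $v$ is the
direction of the geodesic, and $v$ is correlated with $Z$. The resulting error
has no pointwise sign.

We control the error through Gaussian observations of $v$. The Fisher information
associated with $k$ observations is bounded by a small multiple of the one
associated with $k+1$, plus a source. Summing these inequalities shows that the
correlation costs $O(n^2)$ where the curvature gains $\lambda_1^0$. This is the
origin of the threshold. The argument needs short geodesics, and a minimax
argument over chains of small balls removes that restriction.

We now place the results among earlier work. The Euclidean theorem is due to
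Andrews--Clutterbuck \cite{AC}, and its strict form to Amato--Bucur--Fragal\`a
\cite{ABF}. The spherical theorem is in \cite{SWW,HWZ,DSW21}, positively curved
surfaces are studied in \cite{KNTW}, and no such bound survives a plane of
negative curvature \cite{KN}. In $\CP^2$, Xia \cite{Xia} obtains $\gamma>46/5$ when
the principal curvatures of the boundary are at least $1$. Cho \cite{Cho} obtains
$\gamma>2n+14/3$ in every dimension when they are at least $\sqrt{44/5}$, for
potentials with $\Hess V\ge2|\nabla V|g$ and $\osc V\le4n$. His Theorem~7.1
combines a spectral threshold of order $n^2$ with a boundary curvature bound.
Theorem~\ref{thm:main} shows that, for the gap, a threshold of this order is
enough by itself. Hsu \cite{Hsu} proves log-concavity under
$U(1)\times U(n-1)$ symmetry for $n\le4$.

Several tools are borrowed. The mirror coupling is that of Kendall \cite{Kendall}
and Cranston \cite{Cranston}. It was applied to gaps in \cite{GLL,CWY}, with both
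diffusions associated with the ground state of $\Omega$. Interpolating controlled
diffusions is Borell's approach to Brunn--Minkowski inequalities \cite{Borell}.
The balance between information supplied and Fisher information dissipated is
familiar from filtering theory \cite{MWZ}. The localization combines Lieb's
averaging argument \cite{Lieb} with Birkhoff's midpoint shortening.

Section~\ref{sec:inputs} collects spectral inputs. Sections~\ref{sec:coupling}
and~\ref{sec:average} construct the coupling and average the Hopf term.
Section~\ref{sec:small} treats small diameters, Section~\ref{sec:local} proves
Theorems~\ref{thm:main} and~\ref{thm:growth}, and Section~\ref{sec:circle} proves
Theorem~\ref{thm:circle}.

Throughout, $N=2n$ and $J$ is the complex structure. We normalize $\min V=0$ and
put $\lambda_1^0(\emptyset)=\infty$. The constants $c,C$ are absolute, while
$C_\eps$ depends only on $\eps$. They may change from line to line.

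\section{Spectral inputs}\label{sec:inputs}
For $A\ge0$, let $(\mu_j,\psi_j)$, $j=1,2$, be the first two normalized Dirichlet
eigenpairs of $-d^2/dt^2+At^2$ on $(-D/2,D/2)$, with $\psi_j>0$ on $(0,D/2)$. Put
\[
 m_j=2\psi_j'/\psi_j,\qquad \Gamma=\Gamma(A,D)=\mu_2-\mu_1 .
\]

\begin{lemma}[The one-dimensional model]\label{lem:model}
On $(0,D/2)$ the function $m_1$ is negative and decreasing, and
$0<m_2-m_1\le2/t$. Moreover $\mu_1\le C(D^{-2}+\sqrt A)$, and
\begin{equation}\label{eq:modelgap}
 \Gamma\ge2\sqrt A,\qquad
 \Gamma\ge\frac{3\pi^2}{D^2}+c\min\{AD^2,\sqrt A\}.
\end{equation}
\end{lemma}
\begin{proof}
The function $H=-m_1'/2$ satisfies
\[
 (\psi_1^2H')'=2(H^2-A)\psi_1^2,\qquad H'(0)=0,\qquad H(0)=\mu_1>\sqrt A.
\]
Hence $H$ is positive and increasing on $[0,D/2)$. The odd function
$f=\psi_2/\psi_1$ is smooth on the closed interval, and
\[
 (\psi_1^2f')'=-\Gamma\psi_1^2f,\qquad (\psi_1^2f'')'=(2H-\Gamma)\psi_1^2f'.
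\]
The first equation gives $f'>0$. Since $\psi_1^2f''$ vanishes at $0$ and $D/2$,
the increasing function $2H-\Gamma$ changes sign. Thus $\Gamma>2\mu_1>2\sqrt A$
and $f''\le0$ on $(0,D/2)$. It follows that $m_2-m_1=2f'/f\in(0,2/t]$.

As in \cite{AB}, $\partial_A\Gamma=\int t^2(\psi_2^2-\psi_1^2)>0$, because $f^2$
increases with $|t|$. By scaling, $\Gamma=D^{-2}G(AD^4)$ with $G(0)=3\pi^2$,
$G'>0$ on $[0,\infty)$ and $G(t)\ge2\sqrt t$. This proves \eqref{eq:modelgap}.
To bound $\mu_1$, use a cosine supported in $|t|\le\min\{D/2,A^{-1/4}\}$.
\end{proof}

\begin{lemma}[Balls]\label{lem:inputs}
\textup{(a)} If $\Omega\subset B(o,R)$ with $R<\pi/2$, then
$\lambda_1^0(\Omega)>n^2\cot^2R$.

\textup{(b)} For every nonempty open $U\subset M$ and $0<r\le1$ there is $y\in M$
with
\[
 \lambda_1^0(U\cap B(y,r))\le\lambda_1^0(U)+CN^2/r^2.
\]
\end{lemma}
\begin{proof}
Part (a) is \cite[Lemma~2.3]{Cho}. For (b), let $\eta_y$ be the normalized ground
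state of $B(y,r)$. By symmetry, $\int\eta_y(x)^2dy=1$ for every $x$. Hence, for
$\psi\in C_c^\infty(U)$,
\[
 \iint|\nabla(\psi\eta_y)|^2dx\,dy
 =\int|\nabla\psi|^2+\lambda_1^0(B(y,r))\int\psi^2 .
\]
Cheng's comparison theorem \cite{Cheng} gives $\lambda_1^0(B(y,r))\le CN^2/r^2$.
\end{proof}

\section{Coupling two ground states}\label{sec:coupling}
Let $\Omega_\pm$ be smooth domains whose closures are disjoint and contained in the
convex domain $\Omega$. Suppose that $d(x_-,x_+)<D\le1/4$ for all
$x_\pm\in\overline\Omega_\pm$. Let $\phi_\pm$ be the normalized ground states of
$-\Delta+V$ on $\Omega_\pm$, where $V$ is convex.

\subsection{The outer pair}
We record a pair by $(z,v,s)$, where $(z,v)$ is in the unit tangent bundle $SM$ and
\[
 x(t)=\exp_z(tv),\qquad x_\pm=x(\pm s).
\]
Thus $s$ ranges in a compact subset of $(0,D/2)$. Choose a parallel orthonormal
frame $e_0=\dot x$, $e_1=Je_0$, $e_2,\dots,e_{N-1}$. Put $\alpha_1=2$, $\alpha_i=1$
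for $i\ge2$, and
\[
 \theta(t)=\sum_{i\ge1}\alpha_i\tan(\alpha_it).
\]

For functions on $TM$, $\nabla$ denotes horizontal differentiation and $\partial$
differentiation in the fibre. Let $\varphi_t$ be the geodesic flow. For
$F\in C^\infty(TM)$, $i\ge1$ and $\alpha=\alpha_i$,
\begin{equation}\label{eq:latitude}
\begin{aligned}
 \nabla^2_{ii}(F\circ\varphi_t)={}&\cos^2(\alpha t)\nabla^2_{ii}F
 +\alpha\sin(\alpha t)\cos(\alpha t)\,(\nabla_0F-2\nabla_i\partial_iF)\\
 &+\alpha^2\sin^2(\alpha t)\,(\partial_i^2F-\partial_0F),
\end{aligned}
\end{equation}
with the right side evaluated at $\varphi_t(z,v)$. Indeed, $e_0$ and $e_i$ are
tangent to a totally geodesic surface of curvature $\alpha^2$. When $(z,v)$ is
transported along $e_i$, the point $x(t)$ moves on a circle of latitude. Its
velocity is $\cos(\alpha t)e_i$ and its acceleration is
$\alpha\sin(\alpha t)\cos(\alpha t)e_0$. The first two covariant derivatives of
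$\dot x(t)$ are $-\alpha\sin(\alpha t)e_i$ and $-\alpha^2\sin^2(\alpha t)e_0$.

In the parallel frame write $2\nabla\log\phi_\pm(x_\pm)=P\pm Q$. Let $Y$ be the
Jacobi field with
\[
 Y_0=P_0,\qquad
 Y_i(t)=P_i\frac{\cos\alpha_it}{\cos\alpha_is}
        +Q_i\frac{\sin\alpha_it}{\sin\alpha_is}\quad(i\ge1),
\]
and let $\mathcal Y$ be the vector field that moves the geodesic along $Y$. The
mirror coupling has generator
\[
 \LL_0=\sum_{i\ge1}\sec^2(\alpha_is)\nabla^2_{ii}+\mathcal Y
       +\partial_s^2+(Q_0-\theta(s))\partial_s .
\]
By \eqref{eq:latitude}, it acts on functions of $x_\pm$ alone as
$\Delta+2\nabla\log\phi_\pm\cdot\nabla$. Started with law $\phi_\pm^2$, each
component is therefore stationary and never reaches $\partial\Omega_\pm$.

\subsection{The inner point}
For $0\le\sigma\le s$ and $j=1,2$, put
\[
 \chi=s^2-\sigma^2,\qquad a_j=\frac{\cos^2j\sigma}{\cos^2js},\qquad
 \omega_j=a_j-1,\qquad \iota=2(a_2-a_1)\tan2\sigma,
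\]
and let $\mathsf D=\partial_s+\sqrt{a_1}\,\partial_\sigma$. Each $\omega_j/\chi$ is a
smooth function of $(s^2,\sigma^2)$. Concavity of $t\mapsto\sin^2\sqrt t$ gives
$\omega_1\ge\chi$. Also $\mathsf D\chi=2(s-\sigma)+O(\chi)$. Hence
\begin{equation}\label{eq:weights}
 \chi\le\omega_1\le\omega_2\le C\chi,\qquad
 |\mathsf D\omega_j|^2\le C\chi,\qquad 0\le\iota\le C\chi .
\end{equation}

Let $\beta$ be the Brownian motion in $ds=\sqrt2\,d\beta+(Q_0-\theta(s))dt$. We
adjoin a process $\sigma$, started at $0$ and reflected at $0$, which satisfies
\[
 d\sigma=\sqrt{2a_1}\,d\beta+b_\sigma\,dt\quad\text{when }\sigma>0,
 \qquad\text{and we set}\quad B=b_\sigma+a_1\theta(\sigma)+\iota .
\]
Two drifts will be used.
\begin{itemize}
\item[(I)] Fix $A\ge0$. Put $u=Q_0-\theta(s)-m_2(s)$ and
$b_\sigma=a_1m_1(\sigma)+(\sigma/s)u-\iota$.
\item[(II)] If $s\ge2r$ for all pairs, put
$b_\sigma=-a_1(\pi/r)\tan(\pi\sigma/2r)$.
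\end{itemize}

In case (I), the noise of $s-\sigma$ is $O(s-\sigma)$, and its drift is
$(m_2-m_1)(s)+O((s-\sigma)(1+|u|))$. Away from $\sigma=0$ this is a linear equation
with a positive source. Hence $\sigma<s$ for all time. In case (II), It\^o's
formula for $-\log\cos(\pi\sigma/2r)$ shows that $\sigma<r$ for all time, and that
the time averages of the mean of $b_\sigma^2$ are at most $C/r^2$.

Let $\LL$ be the generator of $(x_-,x_+,\sigma)$. Take a weak limit of the time
averages of its law, and write $\E$ for the corresponding expectation. The drifts
are bounded in $L^2$, so they are uniformly integrable. Therefore $x_\pm$ has law
$\phi_\pm^2$, and
\begin{equation}\label{eq:stationary}
 \E\,\LL\Theta=0
\end{equation}
for every $\Theta$ that is smooth on the closed configuration space and even in
$\sigma$. In case (II) we also have $\E b_\sigma^2\le C/r^2$.

Let $\varsigma=\pm1$ be an independent fair sign, and put
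\[
 (Z,\mathsf v)=\varphi_{\varsigma\sigma}(z,v),\qquad h=J\mathsf v .
\]
By convexity $Z$ lies in a compact subset of $\Omega$. Define, at $Z$,
\[
 a=I+\omega_1(I-h\otimes h)+\omega_2\,h\otimes h,\qquad
 b=Y(\varsigma\sigma)+\varsigma B\,\mathsf v,\qquad Y'=Y'(\varsigma\sigma).
\]

\begin{lemma}[The inner equation]\label{lem:inner}
Let $F\in C^\infty(TM)$, and let $\omega(s,\sigma)$ be smooth and even in $\sigma$.
With $F$ and its derivatives evaluated at $(Z,\mathsf v)$,
\begin{equation}\label{eq:inner}
 \E\Bigl[\omega\bigl(\langle a,\nabla^2F\rangle+\langle b,\nabla F\rangle
 +\mathcal VF\bigr)+F\,\LL\omega
 +2\varsigma\sqrt{a_1}\,(\mathsf D\omega)\nabla_0F\Bigr]=0.
\end{equation}
Here
\[
 \mathcal VF=\langle Y',\partial F\rangle+\sum_{i\ge1}
 \bigl(\delta_i\nabla_i\partial_iF+\delta_i'(\partial_i^2F-\partial_0F)\bigr),
 \qquad |\delta_i|\le CD,\quad 0\le\delta_i'\le CD^2.
\]
Moreover $|Y'|\le C(D|b|+|Q^\perp|/s)$, where $Q^\perp=Q-Q_0e_0$, and
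\begin{gather}
 \E\langle a^{-1}b,b\rangle+\E\frac{\chi|Q^\perp|^2}{s^2}
 \le\E\Bigl[|P|^2+|Q^\perp|^2+\frac{B^2}{a_1}\Bigr],\label{eq:cost}\\
 \tfrac14\E\bigl[|P|^2+|Q|^2\bigr]+\E V(Z)
 \le\tfrac12\bigl(\lambda_1(\Omega_-,V)+\lambda_1(\Omega_+,V)\bigr).
 \label{eq:outer}
\end{gather}
\end{lemma}
\begin{proof}
Apply \eqref{eq:stationary} to
$\frac12\omega\,(F\circ\varphi_\sigma+F\circ\varphi_{-\sigma})$ and use
\eqref{eq:latitude}. The terms $\nabla_0F$ in \eqref{eq:latitude} contribute the
drift $\varsigma(a_1\theta(\sigma)+\iota)$, which combines with $\varsigma b_\sigma$
to give $\varsigma B$. This proves \eqref{eq:inner}.

The bound for $Y'$ follows from the formula for $Y$ and
$|P_i|\le C(|b_i|+|Q_i|)$ for $i\ge1$. Next,
\[
 \langle a^{-1}b,b\rangle=\frac{(P_0+\varsigma B)^2}{a_1}
 +\sum_{i\ge1}\Bigl(P_i+\varsigma Q_i
        \frac{\tan\alpha_i\sigma}{\tan\alpha_is}\Bigr)^2 .
\]
Averaging over $\varsigma$ removes the cross terms, and the ratio of tangents is at
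most $\sigma/s$. This gives \eqref{eq:cost}. Finally, the right side of
\eqref{eq:outer} equals
$\frac14\E[|P|^2+|Q|^2]+\frac12\E[V(x_-)+V(x_+)]$, and $V$ is convex.
\end{proof}

\begin{lemma}[Longitudinal comparison]\label{lem:long}
In case \textup{(I)}, put $W_j(t)=\mu_j-At^2+\theta(t)^2/4-\theta'(t)/2$. Then
\begin{equation}\label{eq:long}
 \tfrac14\E\Bigl[Q_0^2-\frac{B^2}{a_1}\Bigr]\ge
 \E\bigl[W_2(s)-a_1W_1(\sigma)-\tfrac12\theta(\sigma)\iota\bigr]
 +\tfrac14\E\frac{\chi u^2}{s^2},
\end{equation}
and $\LL\omega_j\le C(1+\chi|u|/s)$ for $j=1,2$.
\end{lemma}
\begin{proof}
Put $\tilde m_j=m_j+\theta$. The eigenvalue equation gives
\[
 -\tfrac12\tilde m_j'+\tfrac12\theta\tilde m_j-\tfrac14\tilde m_j^2=W_j .
\]
Apply \eqref{eq:stationary} to a primitive of $\tilde m_2(s)$ and to a primitive of
$\tilde m_1(\sigma)$. This yields
\[
 \E[\tilde m_2'+\tilde m_2(Q_0-\theta)]=0,\qquad
 \E[a_1\tilde m_1'+\tilde m_1(B-a_1\theta-\iota)]=0 .
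\]
Since $Q_0=\tilde m_2+u$ and $B=a_1\tilde m_1+(\sigma/s)u$, we obtain
\[
 \tfrac14\E Q_0^2=\E W_2(s)+\tfrac14\E u^2,\qquad
 \tfrac14\E\frac{B^2}{a_1}=\E\bigl[a_1W_1(\sigma)+\tfrac12\tilde m_1\iota\bigr]
 +\tfrac14\E\frac{\sigma^2u^2}{s^2a_1}.
\]
Now $\tilde m_1\le\theta$, $\iota\ge0$ and $a_1\ge1$ give \eqref{eq:long}.

The second-order terms of $\LL\omega_j$ and the term containing $\iota$ are bounded.
The coefficient of $u$ is $(s\partial_s\omega_j+\sigma\partial_\sigma\omega_j)/s$,
which is $O(\chi/s)$. What remains is
\[
 2ja_j\bigl\{\tan(js)\,m_2(s)-a_1\tan(j\sigma)\,m_1(\sigma)\bigr\}.
\]
We have $a_1\tan j\sigma\le a_j\tan j\sigma\le\tan js$ and
$m_1(s)\le m_1(\sigma)\le0$. So this expression is at most
$2ja_j\tan(js)(m_2-m_1)(s)$, which is bounded by Lemma~\ref{lem:model}.
\end{proof}

\section{Averaging the Hopf term}\label{sec:average}
The next estimate holds for both choices of drift.

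\begin{proposition}[The curvature gain]\label{prop:gain}
For $0<\eps<1/4$ there are $D_\eps>0$ and $C_\eps$ with the following property.
Suppose that $D\le D_\eps$ and that $Z$ lies in a compact subset of an open set
$\Omega'\subset\Omega$. Put
\[
 \lambda=\lambda_1^0(\Omega'),\qquad N_*=N+\log(2+D^2\lambda),\qquad
 \mathcal K=N_*\bigl(1+\E(\LL\omega_1)_++\E(\LL\omega_2)_+\bigr).
\]
If $\lambda\ge C_\eps N^2$ and $0\le V\le\lambda$, then
\[
 \tfrac14\E\Bigl[|P|^2+|Q^\perp|^2+\frac{B^2}{a_1}\Bigr]+\E V(Z)
 \ge\lambda_1(\Omega',V)+(1-\eps)\lambda\,\E\chi-C_\eps\mathcal K .
\]
\end{proposition}

The proof occupies the rest of this section.

\subsection{Smoothing}
Move the whole configuration, together with $P$ and $Q$, by an independent random
element of $PU(n+1)$ having a smooth positive density. This preserves
\eqref{eq:inner} and all scalar quantities.

The group is transitive on $SM$. Hence, for every bounded weight
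$\omega(s,\sigma)\ge0$, the law of $(Z,\mathsf v)$ weighted by $\omega$ now has a
smooth density $\pi_\omega$ with $|\nabla\pi_\omega|\le K\pi_\omega$. The constant
$K$ depends on the smoothing but not on $\omega$, and higher derivatives satisfy
similar bounds. Let $\rho>0$ be the density of $Z$, and put
\[
 \zeta=\nabla\log\rho,\qquad S=\E|b-a\zeta|^2 .
\]
The constant $K$ will not appear in the final estimate.

\subsection{Gaussian observations}
Let $\nu$ be the Gaussian measure on $T_zM$ with covariance $I/N$. We use the same
letter for its powers. For a word $w\in\{1,2\}^k$, put
$\omega_w=\omega_{w_1}\cdots\omega_{w_k}$. For $\xi\in(T_zM)^k$ define
\[
 \Phi_w(z,\xi)=\frac1{\rho(z)}\int_{S_zM}\pi_{\omega_w}(z,v)\,
 e^{N\langle\xi_1+\dots+\xi_k,v\rangle-kN/2}\,dv .
\]
Write $\xi+v$ for $(\xi_1+v,\dots,\xi_k+v)$, and $\iint$ for integration against
$d\nu(\xi)\,dz$. Translating the Gaussian measure shows that
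\begin{equation}\label{eq:translate}
 \E\Bigl[\omega_w\int\Psi(Z,\xi+\mathsf v)\,d\nu(\xi)\Bigr]
 =\iint\Psi\,\Phi_w\,\rho
\end{equation}
for functions $\Psi$ of polynomial growth. With $\tau_k=D^{2k-2}/\lambda$, put
\[
 L_w=\log\Bigl(1+\frac{\Phi_w}{\tau_k}\Bigr),\qquad
 F_w(z,v)=\int L_w(z,\xi+v)\,d\nu,\qquad
 \mathcal I_w=\iint\frac{|\nabla\Phi_w|^2}{\Phi_w+\tau_k}\,\rho .
\]
Derivatives $\nabla$ are again horizontal. Parallel transport preserves $\nu$, so
we may integrate them by parts in $\iint$. Set
$\mathcal J_k=\max_{|w|=k}\mathcal I_w$.

\begin{lemma}[The hierarchy]\label{lem:hierarchy}
If $D$ is less than an absolute constant, then $\mathcal J_1\le C\mathcal E$, where
\[
 \mathcal E=D^2S+N\,\E[\chi|Y'|]+N^2\,\E\chi+\mathcal K .
\]
\end{lemma}
\begin{proof}
\emph{The test functions.}
By \eqref{eq:weights},
$\Phi_w/\tau_k\le C^kD^2\lambda\,e^{N\sum|\xi_j|}$. The function
$v'\mapsto L_w(z,\xi+v')$ is the logarithm of the Laplace transform of a positive
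measure supported in the ball of radius $kN$. Consequently, on $SM$,
\[
 0\le F_w\le CkN_*,\qquad |\partial F_w|\le kN,\qquad
 \partial^2F_w\ge0,\qquad \tr\partial^2F_w\le k^2N^2 .
\]
Let $G_w^2=\int|\nabla L_w(z,\xi+v)|^2d\nu$. Then $|\nabla F_w|\le G_w$, and
$\E[\omega_wG_w^2]\le\mathcal I_w$ by \eqref{eq:translate}. Gaussian integration by
parts gives
\[
 \nabla_i\partial_iF_w
 =N\int(\xi_1+\dots+\xi_k)_i\,\nabla_iL_w(z,\xi+v)\,d\nu,
\]
so $\sum_i|\nabla_i\partial_iF_w|\le N\sqrt k\,G_w$. Hence
\begin{equation}\label{eq:vertical}
 \mathcal VF_w\le kN|Y'|+CDN\sqrt k\,G_w+Ck^2N^2 .
\end{equation}
The product rule and \eqref{eq:weights} give
\begin{equation}\label{eq:products}
\begin{gathered}
 \omega_w\le C(CD^2)^{k-1}\chi,\qquad
 |\mathsf D\omega_w|^2\le Ck^2(CD^2)^{k-1}\omega_w,\\
 \LL\omega_w\le Ck^2(CD^2)^{k-1}
 \bigl(1+(\LL\omega_1)_++(\LL\omega_2)_+\bigr).
\end{gathered}
\end{equation}

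\emph{One more observation represents the Hopf term.}
For $\eta\in T_zM$ put
\[
 \mathsf M_2(\eta)=J\eta\otimes J\eta-I/N,\qquad
 \mathsf M_1(\eta)=I-\mathsf M_2(\eta).
\]
These tensors are horizontally parallel, and we have the exact identity
\[
 a-I=\sum_{j=1}^2\omega_j\int\mathsf M_j(\eta+\mathsf v)\,d\nu(\eta).
\]
Use \eqref{eq:translate} for the words $w$ and $wj$, and integrate by parts. This
gives
\begin{equation}\label{eq:ibp}
 \E\bigl[\omega_w\langle a,\nabla^2F_w\rangle\bigr]
 =-\mathcal I_w-\E\bigl[\omega_w\langle a\zeta,\nabla F_w\rangle\bigr]
  -\mathcal R_w,
\end{equation}
where
\[
 \mathcal R_w=\sum_{j=1}^2\iint
 \langle\mathsf M_j(\xi_{k+1})\nabla L_w,\nabla\Phi_{wj}\rangle\,\rho .
\]
The vector $\nabla L_w$ does not depend on $\xi_{k+1}$. The mean of
$\|\mathsf M_j\|^2$ is bounded by an absolute constant, both under $\nu$ and under
its translates by unit vectors. Since $\omega_j\le CD^2$ and
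$\tau_{k+1}=D^2\tau_k$, it follows that
\[
 \iint|\mathsf M_j\nabla L_w|^2(\Phi_{wj}+\tau_{k+1})\rho
 \le CD^2\iint|\nabla L_w|^2(\Phi_w+\tau_k)\rho=CD^2\mathcal I_w .
\]
By Cauchy--Schwarz, $|\mathcal R_w|\le CD\sqrt{\mathcal I_w\mathcal J_{k+1}}$.

\emph{Summation.}
Take $\omega=\omega_w$ and $F=F_w$ in \eqref{eq:inner}. By \eqref{eq:ibp},
\[
 \mathcal I_w=\E\Bigl[\omega_w\langle b-a\zeta,\nabla F_w\rangle
 +\omega_w\mathcal VF_w+F_w\LL\omega_w
 +2\varsigma\sqrt{a_1}(\mathsf D\omega_w)\nabla_0F_w\Bigr]-\mathcal R_w .
\]
The first term is at most $\sqrt{(CD^2)^kS\,\mathcal I_w}$. Estimate the others by
\eqref{eq:vertical}, \eqref{eq:products} and $0\le F_w\le CkN_*$. Then absorb the
factors $\sqrt{\mathcal I_w}$ on the left. For an absolute constant $C_1$ we obtain
\[
 \mathcal J_k\le C_1D^2\mathcal J_{k+1}+C_1k^3(C_1D^2)^{k-1}\mathcal E .
\]
Also $|\nabla\Phi_w|\le2K\Phi_w$, so $\mathcal J_k\le4K^2(CD^2)^k$. For small $D$ we
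may iterate indefinitely. The remainder tends to zero and the series converges.
\end{proof}

\subsection{The test function for the first eigenvalue}
Put $T=\E[(\omega_1+\lambda^{-1})|\zeta|^2]$. Take $\omega=1$ and $F=\log\rho$ in
\eqref{eq:inner}. The computation that gave \eqref{eq:ibp} now gives
\[
 \E\langle b,\zeta\rangle=\E\langle a\zeta,\zeta\rangle+\mathcal R,\qquad
 \mathcal R=\sum_{j=1}^2\iint\langle\mathsf M_j\zeta,\nabla\Phi_j\rangle\rho,
 \qquad |\mathcal R|\le C\sqrt{\mathcal J_1T}.
\]
Complete the square and use $(1+\omega_1)I\le a\le2I$ to get
\begin{equation}\label{eq:square}
\begin{aligned}
 \E\langle a^{-1}b,b\rangle
 &=\E\langle a^{-1}(b-a\zeta),b-a\zeta\rangle+\E\langle a\zeta,\zeta\rangle
   +2\mathcal R\\
 &\ge\tfrac12S+(1-\lambda^{-1})\E|\zeta|^2+T-C\sqrt{\mathcal J_1T}.
\end{aligned}
\end{equation}
Let $\bar\omega=\int\Phi_1\,d\nu=\E[\omega_1\mid Z]$ and
$\tilde\rho=(\bar\omega+\lambda^{-1})\rho$. Cauchy--Schwarz in $\xi$ gives
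$\int\rho\,|\nabla\bar\omega|^2/(\bar\omega+\lambda^{-1})\le\mathcal J_1$. Hence
\[
 4\int|\nabla\sqrt{\tilde\rho}|^2\le\bigl(\sqrt T+\sqrt{\mathcal J_1}\bigr)^2,
\]
and therefore
\begin{equation}\label{eq:T}
 T-C\sqrt{\mathcal J_1T}\ge\frac\eps4T
 +4\Bigl(1-\frac{3\eps}4\Bigr)\int|\nabla\sqrt{\tilde\rho}|^2
 -C_\eps\mathcal J_1 .
\end{equation}

We next absorb $\mathcal J_1$. We have $\E[\chi|b|^2]\le C(T+S)$. By the bound for
$Y'$ in Lemma~\ref{lem:inner}, for every $\delta>0$,
\[
 N\,\E[\chi|Y'|]\le\delta\Bigl(T+S+\E\frac{\chi|Q^\perp|^2}{s^2}\Bigr)
 +\frac C\delta N^2\,\E\chi .
\]
Choose $\delta$ and $D_\eps$ small in terms of $\eps$. Lemma~\ref{lem:hierarchy}
then bounds the last term of \eqref{eq:T} by
\[
 \tfrac12S+\frac\eps4T+\E\frac{\chi|Q^\perp|^2}{s^2}
 +C_\eps\bigl(N^2\E\chi+\mathcal K\bigr).
\]
Combining this with \eqref{eq:cost}, \eqref{eq:square} and \eqref{eq:T} yields
\[
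 (1-\lambda^{-1})\int|\nabla\sqrt\rho|^2
 +\Bigl(1-\frac{3\eps}4\Bigr)\int|\nabla\sqrt{\tilde\rho}|^2
 \le\tfrac14\E\Bigl[|P|^2+|Q^\perp|^2+\frac{B^2}{a_1}\Bigr]
 +C_\eps\bigl(N^2\E\chi+\mathcal K\bigr).
\]

The right side does not depend on the smoothing. Let the random isometry tend to
the identity. Along a subsequence, $\sqrt\rho$ and $\sqrt{\tilde\rho}$ converge
weakly in $H^1$ and strongly in $L^2$, and the inequality persists. The squares of
the limits are the densities of the law of $Z$ and of its weighted law. Both limits
vanish outside a compact subset of $\Omega'$, so they lie in $H^1_0(\Omega')$.
The Rayleigh principle gives
\[
 \int|\nabla\sqrt\rho|^2+\E V(Z)\ge\lambda_1(\Omega',V),\qquad
 \int|\nabla\sqrt{\tilde\rho}|^2\ge\lambda\,\E\chi .
\]
Since $V\ge0$ and $\lambda_1(\Omega',V)\le2\lambda$, the factor $1-\lambda^{-1}$
costs at most $2$. The term $C_\eps N^2\E\chi$ is at most
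$\frac\eps4\lambda\E\chi$ when $\lambda/N^2$ is large. This proves
Proposition~\ref{prop:gain}.\qed

\section{Comparison in small diameter}\label{sec:small}

\begin{theorem}[Oscillator comparison]\label{thm:small}
For $0<\eps<1/4$ there are $D_\eps>0$ and $C_\eps$ with the following property. Let
$\Omega$ be convex, $\diam\Omega\le D\le D_\eps$, and
$\lambda=\lambda_1^0\ge C_\eps(N^2+D^{-2})$. If $V$ is convex and
$0\le V\le\lambda$, then
\[
 \lambda_2-\lambda_1\ge\Gamma\bigl((1-\eps)\lambda,D\bigr)
 -C_\eps\bigl(N+\log(2+D^2\lambda)\bigr).
\]
\end{theorem}
\begin{proof}
The sets where a second eigenfunction is positive and negative each have first
eigenvalue at most $\lambda_2$. Choose smooth domains $\Omega_\pm$ compactly
contained in them, with $\lambda_1(\Omega_\pm,V)\le\lambda_2+1$. Since $\Omega$ is
open, distances between points of $\overline\Omega_-$ and $\overline\Omega_+$ are
less than $D$.

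Use the drift (I) with $A=(1-\eps)\lambda$. As a function of $t^2$, the quantity
$\theta^2/4-\theta'/2$ and its first derivative are bounded by $CN^2$. Hence
\[
 W_2(s)-a_1W_1(\sigma)-\tfrac12\theta(\sigma)\iota
 \ge\Gamma-(A+C\mu_1+CN^2)\chi .
\]
Lemma~\ref{lem:long} also gives
\[
 C_\eps\mathcal K\le C_\eps N_*\Bigl(1+\E\frac{\chi|u|}s\Bigr)
 \le\tfrac14\E\frac{\chi u^2}{s^2}+C_\eps\bigl(N_*+N_*^2\,\E\chi\bigr).
\]
Combine \eqref{eq:outer}, \eqref{eq:long} and Proposition~\ref{prop:gain}, the last
with $\Omega'=\Omega$ and $\eps/2$ in place of $\eps$. The result is
\[
 \lambda_2+1\ge\lambda_1+\Gamma
 +\Bigl(\frac\eps2\lambda-C\mu_1-C_\eps N_*^2\Bigr)\E\chi-C_\eps N_* .
\]
Now $\mu_1\le C(D^{-2}+\sqrt\lambda)$ and $N_*\le N+\log(2+\lambda)$. So the
coefficient of $\E\chi$ is nonnegative under our hypothesis.
\end{proof}

\section{Localization and the uniform theorems}\label{sec:local}
Fix $\eps\in(0,1/4)$, and let $D_\eps\le1/4$ serve for both
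Proposition~\ref{prop:gain} and Theorem~\ref{thm:small}. Let $\Omega$ be a convex
domain of any diameter. Put
\[
 \ell=D_\eps/6,\qquad r=\ell/200,\qquad \lambda_0=\lambda_1^0(\Omega),\qquad
 \Lambda(y)=\lambda_1^0(\Omega\cap B(y,r))\ge\lambda_0 .
\]
In the next three statements we assume $\lambda_0\ge C_\eps N^2$, with $C_\eps$
sufficiently large.

\subsection{Reduction to a small ball}

\begin{lemma}[Midpoints lower the eigenvalue]\label{lem:midpoint}
There is $\kappa\in(0,1)$, depending only on $\eps$, with the following property.
If $\ell/5\le d(y_-,y_+)\le3\ell$ and $\Lambda(y_\pm)<\infty$, then some $y$ within
$5r$ of the midpoint satisfies
\[
 \Lambda(y)\le(1-\kappa)\max\{\Lambda(y_-),\Lambda(y_+)\}.
\]
\end{lemma}
\begin{proof}
Take $V=0$. Choose smooth domains $\Omega_\pm$ compactly contained in
$\Omega\cap B(y_\pm,r)$, with $\lambda_1^0(\Omega_\pm)\le\Lambda(y_\pm)+1$. Then
$19r\le s<D_\eps/2$. Use the drift (II), so that $\chi\ge c\ell^2$.

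Let $y_0$ be the midpoint of $y_\pm$. The formula for Jacobi fields shows that
$d(z,y_0)\le2r$. Hence $Z$ lies in a compact subset of
$\Omega'=\Omega\cap B(y_0,4r)$. Put $\lambda=\lambda_1^0(\Omega')\ge\lambda_0$. We have
\[
 \E B^2\le C(r^{-2}+N^2),\qquad \LL\omega_j\le C(N+|Q_0|+|b_\sigma|).
\]
The second bound gives $C_\eps\mathcal K\le\frac14\E Q_0^2+C_\eps N_*^2$. By
\eqref{eq:outer} and Proposition~\ref{prop:gain},
\[
 \max\{\Lambda(y_-),\Lambda(y_+)\}\ge(1+c\ell^2)\lambda-C_\eps N_*^2 .
\]
Lemma~\ref{lem:inputs}(b), applied to $\Omega'$, gives $y\in B(y_0,5r)$ with
$\Lambda(y)\le\lambda+C_\eps N^2$. When $\lambda/N^2$ is large, both errors are
small compared with $\ell^2\lambda$.
\end{proof}

\begin{lemma}[There is only one well]\label{lem:well}
If $d(y,y')>\ell$, then $\max\{\Lambda(y),\Lambda(y')\}\ge\lambda_0/(1-\kappa)$.
\end{lemma}
\begin{proof}
We may assume that $\Lambda_*=\max\{\Lambda(y),\Lambda(y')\}$ is finite. A
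\emph{chain} is a finite sequence from $y$ to $y'$, with steps of length at most
$\ell$, on which $\Lambda$ is finite. Its \emph{height} is the largest value of
$\Lambda$ on it. Chains exist because $\Omega$ is connected.

Given a chain of height $H$, pass to a subchain with the fewest points. It has at
least two steps, and its nonconsecutive points are more than $\ell$ apart. Group
the steps into blocks of two or three. The ends of each block are then at a
distance in $(\ell,3\ell]$.

Keep only these ends. Between the ends of each block, apply
Lemma~\ref{lem:midpoint} in three rounds, inserting one, two and four points. It is
applied at distances in $[\ell/4-8r,3\ell]\subset[\ell/5,3\ell]$. The resulting steps
have length at most $3\ell/8+9r\le\ell/2$. Now delete the block ends other than $y$
and $y'$. We obtain a chain with interior points, all of which satisfy
$\Lambda\le(1-\kappa)H$.

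After finitely many repetitions the height is $\Lambda_*$. One more repetition
produces a point at which $\lambda_0\le\Lambda\le(1-\kappa)\Lambda_*$.
\end{proof}

\begin{proposition}[Localization of the gap]\label{prop:local}
If $0\le V\le N^2$, there is a convex domain $\Omega'\subset\Omega$ with
$\diam\Omega'\le D_\eps$ such that
\[
 \gamma(\Omega,V)\ge\min\{\gamma(\Omega',V),\ \kappa\lambda_0/4\}-C_\eps .
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:inputs}(b) there is $y_0$ with
$\Lambda(y_0)<\lambda_0/(1-\kappa)$. Put
\[
 \Omega'=\Omega\cap B(y_0,3\ell),\qquad U=\Omega\setminus\overline B(y_0,2\ell).
\]
The set $\Omega'$ is convex because $3\ell<\pi/4$. If $B(y,r)$ meets $U$, then
$\Lambda(y)\ge\lambda_0/(1-\kappa)$ by Lemma~\ref{lem:well}. Applying
Lemma~\ref{lem:inputs}(b) to $U$ gives $\lambda_1^0(U)\ge(1+\kappa/2)\lambda_0$. Hence
$\lambda_1(U,V)\ge\lambda_1(\Omega,V)+\kappa\lambda_0/4$.

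Choose cutoffs with $\eta_1^2+\eta_2^2=1$ and $|\nabla\eta_j|\le C/\ell$, where
$\eta_1$ is supported in $B(y_0,3\ell)$ and $\eta_2$ outside
$\overline B(y_0,2\ell)$. In the span of the first two eigenfunctions of $\Omega$
there is $\psi\ne0$ such that $\eta_1\psi$ is orthogonal to the ground state of
$\Omega'$. The identity
\[
 \sum_j|\nabla(\eta_j\psi)|^2=|\nabla\psi|^2+\psi^2\sum_j|\nabla\eta_j|^2
\]
gives
$\lambda_2(\Omega,V)\ge\min\{\lambda_2(\Omega',V),\lambda_1(U,V)\}-C/\ell^2$.
Finally, $\lambda_1(\Omega',V)\ge\lambda_1(\Omega,V)$.
\end{proof}

\subsection{Proofs of the uniform theorems}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $\Omega'$ be as in Proposition~\ref{prop:local}, and put
$\lambda'=\lambda_1^0(\Omega')\ge\lambda_0$. Theorem~\ref{thm:small} with $D=D_\eps$,
together with \eqref{eq:modelgap}, gives
\[
 \gamma(\Omega',V)\ge2\sqrt{(1-\eps)\lambda'}
 -C_\eps\bigl(N+\log(2+\lambda')\bigr).
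\]
If $\lambda_0/N^2$ is large, Proposition~\ref{prop:local} yields
$\gamma\ge(2-3\eps)\sqrt{\lambda_0}$. Rename $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eps=1/8$. If $D\ge D_\eps$ and $C_0$ is large, Theorem~\ref{thm:growth} gives
$\gamma\ge\sqrt{\lambda_0}>3\pi^2/D^2$.

Suppose $D<D_\eps$. There is an absolute constant $C_2$ such that, if
$\lambda_0D^2\ge C_2N$ and $C_0$ is large, then Theorem~\ref{thm:small} and
\eqref{eq:modelgap} give
\[
 \gamma\ge\frac{3\pi^2}{D^2}+c\min\{\lambda_0D^2,\sqrt{\lambda_0}\}
 -C\bigl(N+\log(2+\lambda_0D^2)\bigr)>\frac{3\pi^2}{D^2}.
\]

It remains to treat $\lambda_0D^2<C_2N$. Lemma~\ref{lem:inputs}(a) with $R=D$ gives
$\lambda_0D^2\ge cN^2$. So in this case $n$ and $\lambda_0D^2$ are bounded by absolute
constants. If no $C_0$ worked, there would be counterexamples $\Omega_j$ in one
fixed dimension, with $D_j\to0$ and $\lambda_1^0(\Omega_j)D_j^2$ bounded.

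Rescale by $D_j^{-1}$ in normal coordinates at a point of $\Omega_j$. The metrics
converge smoothly to the Euclidean metric, and the potentials tend to zero
uniformly. Along a subsequence, the closures converge in the Hausdorff sense to a
compact convex set $K\subset\mathbb R^N$ of diameter one. The eigenvalue bound
forces $K$ to have interior.

No interior point of $K$ is a limit of boundary points of the $\Omega_j$, since
their supporting half-spaces \cite[Section~1]{CG} would pass to the limit. Thus the
rescaled domains eventually lie between any smaller and any larger dilate of
$\operatorname{int}K$ about an interior point. Their eigenvalues therefore converge
to those of $\operatorname{int}K$, whose gap is then at most $3\pi^2$. But by
\cite[Theorem~1]{ABF}, a bounded convex domain in $\mathbb R^N$, $N\ge2$, of diameter
one has gap strictly greater than $3\pi^2$. This contradiction completes the proof.
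\end{proof}

\section{Circle-invariant domains}\label{sec:circle}
Here the symmetry transfers the problem to a round sphere, where the inner point
diffuses isotropically and no averaging is needed.

\begin{proof}[Proof of Theorem~\ref{thm:circle}]
Let $\varrho$ be the distance from $o=[1:0]$. With each of its points, $\Omega$
contains the disc about $o$ through that point in the complex line they span. A
closed disc of radius $\pi/4$ contains points joined by several minimizing
geodesics. Hence $\varrho<\pi/4$ on $\Omega$, and $D=2\sup\varrho$.

\emph{A spherical domain.}
We claim that the cone
$\mathcal C=\{(t,z')\in(0,\infty)\times\mathbb C^n:[t:z']\in\Omega\}$ is convex. Let
$(t_j,z_j')\in\mathcal C$ for $j=1,2$. Since $|z_j'|<t_j$, there is a real
$\vartheta$ such that $(t_1,z_1')$ and $(e^{i\vartheta}t_2,z_2')$ have positive
Hermitian product. Both vectors represent points of $\Omega$, and their sum
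represents a point of the minimizing geodesic between those points. By invariance,
\[
 (|t_1+e^{i\vartheta}t_2|,\ z_1'+z_2')\in\mathcal C .
\]
Increasing the first coordinate to $t_1+t_2$ moves the point toward $o$. This proves
the claim. Thus $\widehat\Omega=\mathcal C\cap\mathbb S^N$ is a convex spherical
domain of diameter $D$.

Identify $\Omega$ with $\widehat\Omega$, and let $X$ generate the circle action. In
polar coordinates about $o$,
\[
 |\nabla\psi|^2_{\CP^n}=|\nabla\psi|^2_{\mathbb S^N}+\sec^2\!\varrho\,(X\psi)^2,
 \qquad d\mathrm{vol}_{\CP^n}=\cos\varrho\;d\mathrm{vol}_{\mathbb S^N}.
\]
Drop the term containing $X$ and conjugate by $\sqrt{\cos\varrho}$. We obtain the
operator $-\Delta_{\mathbb S^N}+q-n$, where $q=-\frac14\tan^2\varrho$. Its ground
state is invariant under the circle. Writing $\hat\lambda_k$ for the eigenvalues of
$-\Delta_{\mathbb S^N}+q$ on $\widehat\Omega$, we conclude that
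\[
 \lambda_1=\hat\lambda_1-n,\qquad \lambda_2\ge\hat\lambda_2-n .
\]
For $\varrho\le\pi/4$ we have $-\frac14\le q\le0$ and $\Hess q\ge-4g$. The
supersolution $\cos(\pi\varrho/D)$ gives $\hat\lambda_1\ge\pi^2/D^2-\frac14$.

\emph{The coupling.}
The construction of Section~\ref{sec:coupling} applies on $\mathbb S^N$ for
$D\le\pi/2$, with every $\alpha_i=1$, $a_2=a_1$ and $\iota=0$. So do
\eqref{eq:inner}, \eqref{eq:cost}, \eqref{eq:long} and the inequality
$\omega_1\ge\chi$. Use the drift (I) with $A=0$, and smooth subdomains of the nodal
sets with eigenvalues at most $\hat\lambda_2+\delta$. Since $\Hess q\ge-4g$, the
inequality \eqref{eq:outer} is replaced by
\[
 \hat\lambda_2+\delta\ge\tfrac14\E\bigl[|P|^2+|Q|^2\bigr]+\E[q(Z)-2\chi].
\]
Now $a=a_1I$. In \eqref{eq:inner} take $\omega=1$, and let $F$ agree with the
logarithm of the ground state of $\widehat\Omega$ near the range of $Z$. There
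$\Delta F=q-\hat\lambda_1-|\nabla F|^2$, so completing the square gives
\[
 \tfrac14\E\frac{|b|^2}{a_1}\ge\E\bigl[a_1(\hat\lambda_1-q(Z))\bigr].
\]
Finally, $\theta=(N-1)\tan$ and $a_1\sec^2\sigma=\sec^2s$. Hence
\[
 W_2(s)-a_1W_1(\sigma)=\frac{3\pi^2}{D^2}
 +\omega_1\Bigl(\frac{(N-1)^2}4-\frac{\pi^2}{D^2}\Bigr).
\]
Combining these relations with \eqref{eq:cost} and \eqref{eq:long} yields
\[
 \hat\lambda_2+\delta\ge\hat\lambda_1+\frac{3\pi^2}{D^2}
 +\E\Bigl[\omega_1\Bigl(\hat\lambda_1-q(Z)-\frac{\pi^2}{D^2}
 +\frac{(N-1)^2}4\Bigr)-2\chi\Bigr].
\]
The coefficient of $\omega_1$ is at least $((N-1)^2-1)/4\ge2$, because $N\ge4$. Since
$\omega_1\ge\chi$, the expectation is nonnegative. Let $\delta\to0$.
\end{proof}

\end{document}
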